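\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\OO{{\mathcal{O}}}

\begin{document}

\title[Reverse Khovanskii--Teissier inequality via interpolation]{The reverse Khovanskii--Teissier inequality via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the optimal reverse Khovanskii--Teissier inequality
$$
\binom{n}{k}(B^k\cdot A^{n-k})\cdot (A^k\cdot C^{n-k})\geq (A^n)\cdot (B^k\cdot C^{n-k})
$$
for nef divisors on an $n$-dimensional projective variety in any characteristic, and of its strictness for ample divisors when $1\leq k\leq n-1$. This theorem was proved by Jiang and Li using multipoint Okounkov bodies. Our proof is a dimension count based on Bertini's theorem and the Hilbert polynomial.
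\end{abstract}

\maketitle

\section{Introduction}

In \cite{LX17}, building on work of Xiao \cite{Xia15} and Popovici \cite{Pop16}, Lehmann and Xiao deduced from the Calabi--Yau theorem an upper bound for intersection numbers of nef classes on a compact K\"ahler manifold, known as the reverse Khovanskii--Teissier inequality. For projective varieties in any characteristic, Dang \cite[Theorem~3.4.3]{Dan20} obtained it with a weaker constant and applied it to dynamical degrees.

The optimal constant in the algebraic setting is due to Jiang and Li \cite{JL23}. Their proof rests on the volume formulas for Okounkov bodies \cite{LM09, KK12} and for multipoint Okounkov bodies \cite{Tru18}, the latter extended to singular varieties in arbitrary characteristic. Hu and Xiao \cite{HX23} later gave a short argument by Lorentzian polynomials. It yields the constant $2^{-k(n-k)}$ in \eqref{eq:main} below, which is not optimal for $n\geq 3$, and the optimal inequality is false for Lorentzian polynomials in general (see \cite[\S 2.2]{HX23}). Recently, Huh, Micha{\l}ek, Wang, and Xiao \cite[Theorem~1.2]{HMWX26} proved a large family of sharp inequalities containing \eqref{eq:main}; in arbitrary characteristic they use the theory of restricted volumes of \cite{ELMNP09, LM09}.

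The purpose of this paper is to prove the theorem of Jiang and Li by linear algebra.

\begin{thm}[{\cite[Theorem~1.1]{JL23}}]\label{thm:main}
Suppose that $A, B, C$ are nef divisors on an $n$-dimensional projective variety $X$ over an algebraically closed field, and that $k$ is an integer with $1\leq k\leq n-1$. Then
\begin{align}
(B^k\cdot A^{n-k})\cdot (A^k\cdot C^{n-k})\geq \frac{k!(n-k)!}{n!}(A^n)\cdot (B^k\cdot C^{n-k}).\label{eq:main}
\end{align}
Equality never holds when $A, B, C$ are all ample.
\end{thm}

As noted in \cite{JL23}, equality is attained on $\mathbb{P}^k\times\mathbb{P}^{n-k}$ when $B, C$ are the pullbacks of the two hyperplane classes and $A=B+C$.

Our proof goes as follows. We may assume that the divisors are very ample. Choose subvarieties $Y_1, \dots, Y_r$ of class $B^k$ one at a time, each imposing some new condition on $H^0(X, mA)$, until no non-zero section vanishes on all of them. Then
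$$
h^0(X, mA)\leq r\cdot \max_i h^0(Y_i, mA).
$$
Now choose a general subvariety $Z$ of class $C^{n-k}$. It meets each $Y_i$ in $N=(B^k\cdot C^{n-k})$ points, and interpolation at these $rN$ points shows that
$$
rN\leq h^0(Z, (m+N-1)A).
$$
Eliminating $r$ and letting $m\to\infty$ gives \eqref{eq:main}. No flags, valuations, convex bodies, or volumes of non-ample divisors are involved, and the base field need not be enlarged. We only quote three textbook facts: Bertini's theorem, the leading term of the Hilbert polynomial, and the ampleness of the sum of a nef divisor and an ample divisor.

The plan of comparing $X$ with complete intersections of classes $B^k$ and $C^{n-k}$, and of gaining the factor $N$ by separating their common points with an auxiliary ample divisor, comes from \cite[\S 3]{JL23}. The new point is to replace orders of vanishing along a single subvariety of class $B^k$ by plain vanishing along many of them, and to choose $Z$ last. Restricting sections to many general members of a linear system is familiar from the algebraic proof of Siu's bigness criterion (see \cite[Theorem~2.2.15]{Laz04}), and our interpolation step is an instance of the triangular criterion for linear independence used in combinatorics (see \cite{BF92}).

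The paper has two further sections. In Section~\ref{sec 2}, we fix notation and recall two standard lemmas on hyperplane sections. In Section~\ref{sec 3}, we carry out the dimension count and prove Theorem~\ref{thm:main} together with its mixed form.

\section{Preliminaries}\label{sec 2}

\subsection{Notation and conventions}
The base field is algebraically closed, with no restriction on its characteristic or cardinality. Varieties are integral, subvarieties are closed, divisors are Cartier, and intersections are scheme-theoretic. For a divisor $D$ on a projective variety $X$ and a closed subscheme $W\subset X$, we write $H^0(W, D)$ for $H^0(W, \OO_X(D)|_W)$ and $h^0(W, D)$ for its dimension.

The sum of a nef divisor and an ample divisor is ample \cite{Kle66} (see also \cite[Corollary~1.4.10]{Laz04}). If $A$ is very ample and $\dim X=n$, then the Hilbert polynomial \cite[\S I.7 and Exercise~III.5.2]{Har} gives
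\begin{align}
\lim_{m\to\infty}\frac{h^0(X, mA)}{m^n}=\frac{(A^n)}{n!}.\label{eq:hilbert}
\end{align}

\subsection{Cutting subvarieties by general hyperplanes}
We use Bertini's theorem in the following form, valid in every characteristic \cite[Th\'eor\`eme~I.6.3 and Corollaire~I.6.11]{Jou83}: a general hyperplane section of a positive-dimensional variety $W$ in a projective space is reduced, and it is irreducible if $\dim W\geq 2$.

\begin{lem}\label{lem:cut}
Let $H_1, \dots, H_e$ be very ample divisors on a projective variety $X$, where $e\geq 1$. Consider finitely many subvarieties $W_i\subset X$ of dimension at least $e$, with closed subsets $F_i\subsetneq W_i$. Then there is an intersection $T=H'_1\cap\dots\cap H'_e$ with $H'_j\in |H_j|$ such that for every $i$:
\begin{enumerate}
\item if $\dim W_i>e$, then $W_i\cap T$ is a variety of dimension $\dim W_i-e$ and of class $H_1\cdots H_e\cdot W_i$ which is not contained in $F_i$;
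\item if $\dim W_i=e$, then $W_i\cap T$ consists of $(H_1\cdots H_e\cdot W_i)$ reduced points, none of which lies in $F_i$.
\end{enumerate}
\end{lem}

\begin{proof}
A general $H'_1\in |H_1|$ contains no $W_i$ and no irreducible component of any $F_i$. So $W_i\cap H'_1$ is a Cartier divisor on $W_i$, and $F_i\cap H'_1$ is empty or has dimension at most $\dim W_i-2$. With Bertini's theorem, this proves the case $e=1$. For $e>1$, apply induction to $F_i\cap H'_1\subsetneq W_i\cap H'_1$.
\end{proof}

\subsection{Bounding sections by the degree}
The next estimate is classical (cf. \cite{Cha89} for Hilbert functions).

\begin{lem}\label{lem:bound}
Let $A$ be a very ample divisor on a projective variety $W$ of dimension $d\geq 1$. Then for every integer $m\geq 0$,
$$
h^0(W, mA)\leq (A^d)\binom{m+d}{d}.
$$
\end{lem}

\begin{proof}
Take a general $W'\in |A|$. For $j\geq 0$ we have $h^0(W', jA)\leq (A^d)\binom{j+d-1}{d-1}$: if $d=1$ then $W'$ consists of $(A^d)$ reduced points, and if $d>1$ then $W'$ is a variety and we use induction. Since $h^0(W, -A)=0$, the exact sequences
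$$
0\to H^0(W, (j-1)A)\to H^0(W, jA)\to H^0(W', jA)
$$
give $h^0(W, mA)\leq (A^d)\sum_{j=0}^m\binom{j+d-1}{d-1}=(A^d)\binom{m+d}{d}$.
\end{proof}

\section{Inequalities between intersection numbers via interpolation}\label{sec 3}

\subsection{A dimension count}
The following proposition is a version of the reverse Khovanskii--Teissier inequality for a fixed multiple of $A$.

\begin{prop}\label{prop:count}
Suppose that $A, B_1, \dots, B_k, C_1, \dots, C_{n-k}$ are very ample divisors on an $n$-dimensional projective variety $X$, where $1\leq k\leq n-1$. Set
\begin{gather*}
b=(B_1\cdots B_k\cdot A^{n-k}),\qquad c=(A^k\cdot C_1\cdots C_{n-k}),\\
N=(B_1\cdots B_k\cdot C_1\cdots C_{n-k}).
\end{gather*}
Then for every integer $m\geq 0$,
$$
N\cdot h^0(X, mA)\leq b\binom{m+n-k}{n-k}\cdot c\binom{m+N-1+k}{k}.
$$
\end{prop}

\begin{proof}
First we choose the subvarieties $Y_i$. Start from $V_0=H^0(X, mA)$. As long as $V_{i-1}\neq 0$, pick a non-zero section $s_i\in V_{i-1}$. By Lemma~\ref{lem:cut} applied to $\{s_i=0\}\subsetneq X$, there is an $(n-k)$-dimensional subvariety $Y_i$ of class $B_1\cdots B_k$ with $s_i|_{Y_i}\neq 0$. Set
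$$
V_i=\ker\left(V_{i-1}\to H^0(Y_i, mA)\right).
$$
As $s_i\notin V_i$, the dimension drops at each step, so we reach $V_r=0$ for some $r$. By construction,
\begin{align}
s_i|_{Y_i}\neq 0\quad\text{and}\quad s_i|_{Y_j}=0 \text{ for } j<i.\label{eq:triangular}
\end{align}
Since $V_{i-1}/V_i$ embeds into $H^0(Y_i, mA)$ and $(A^{n-k}\cdot Y_i)=b$, Lemma~\ref{lem:bound} gives
\begin{align}
h^0(X, mA)\leq \sum_{i=1}^r h^0(Y_i, mA)\leq r\cdot b\binom{m+n-k}{n-k}.\label{eq:lower}
\end{align}

Next we bound $r$ from above. Apply Lemma~\ref{lem:cut} to the divisors $C_1, \dots, C_{n-k}$ and the pairs $\emptyset\subsetneq X$ and $Y_i\cap\{s_i=0\}\subsetneq Y_i$ for $1\leq i\leq r$. We obtain a $k$-dimensional subvariety $Z$ with $(A^k\cdot Z)=c$ such that each $\Gamma_i=Y_i\cap Z$ consists of $N$ distinct points, at none of which $s_i$ vanishes. As $A$ separates points, for each $p\in\Gamma_i$ there is a product
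$$
t_{i,p}\in H^0(X, (N-1)A)
$$
of $N-1$ sections of $A$ which vanishes on $\Gamma_i\setminus\{p\}$ but not at $p$.

We claim that the $rN$ sections
$$
(s_it_{i,p})|_Z\in H^0(Z, (m+N-1)A)\qquad (1\leq i\leq r,\ p\in\Gamma_i)
$$
are linearly independent. Suppose that $\sum\lambda_{i,p}(s_it_{i,p})|_Z=0$ is a non-trivial relation. Take $\lambda_{j,q}\neq 0$ with $j$ minimal, and evaluate at $q\in Y_j\cap Z$. The terms with $i<j$ have zero coefficients, those with $i>j$ vanish at $q$ by \eqref{eq:triangular}, and those with $i=j$ and $p\neq q$ vanish at $q$ by the choice of $t_{j,p}$. What remains is $\lambda_{j,q}s_j(q)t_{j,q}(q)\neq 0$, which is absurd. By the claim and Lemma~\ref{lem:bound},
\begin{align}
rN\leq h^0(Z, (m+N-1)A)\leq c\binom{m+N-1+k}{k}.\label{eq:upper}
\end{align}
The proposition follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{remark}
The subvarieties $Y_i$ and $Z$ depend on $m$. This does no harm, since Lemma~\ref{lem:bound} only involves their dimensions and degrees. For this reason no very general choice is needed.
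\end{remark}

\subsection{The mixed reverse Khovanskii--Teissier inequality}
Letting $m\to\infty$, we recover the mixed form of the theorem of Jiang and Li.

\begin{thm}[{\cite[Theorem~3.5]{JL23}}]\label{thm:mixed}
Suppose that $A, B_1, \dots, B_k, C_1, \dots, C_{n-k}$ are nef divisors on an $n$-dimensional projective variety $X$, where $1\leq k\leq n-1$. Then
\begin{align}
{}&\binom{n}{k}(B_1\cdots B_k\cdot A^{n-k})\cdot (A^k\cdot C_1\cdots C_{n-k})\notag\\
\geq{}& (A^n)\cdot (B_1\cdots B_k\cdot C_1\cdots C_{n-k}).\label{eq:mixed}
\end{align}
Equality never holds when all the divisors are ample.
\end{thm}

\begin{proof}
If the divisors are very ample, divide the inequality in Proposition~\ref{prop:count} by $m^n$ and let $m\to\infty$. As $b, c, N$ do not depend on $m$, \eqref{eq:hilbert} gives
$$
N\cdot\frac{(A^n)}{n!}\leq \frac{b}{(n-k)!}\cdot\frac{c}{k!},
$$
which is \eqref{eq:mixed}. The two sides of \eqref{eq:mixed} are homogeneous of the same degree in each divisor, so it holds for ample $\mathbb{Q}$-divisors. In the nef case, add $\varepsilon H$ to every divisor, where $H$ is ample and $\varepsilon\in\mathbb{Q}_{>0}$, and let $\varepsilon\to 0$.

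Now suppose that all the divisors are ample. As in \cite{JL23}, we perturb in the direction of $A$. Fix $A$ and the $C_j$, and denote by $\Phi(B_1, \dots, B_k)$ the left-hand side of \eqref{eq:mixed} minus the right-hand side. Then $\Phi$ is multilinear, and we have just shown that it is non-negative on nef divisors. Take an integer $l>0$ such that every $B'_i=lB_i-A$ is nef. Expanding by multilinearity, we get
\begin{align*}
l^k\Phi(B_1, \dots, B_k)={}&\Phi(A+B'_1, \dots, A+B'_k)\geq \Phi(A, \dots, A)\\
={}&\left(\binom{n}{k}-1\right)(A^n)\cdot (A^k\cdot C_1\cdots C_{n-k})>0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $B_1=\dots=B_k=B$ and $C_1=\dots=C_{n-k}=C$ in Theorem~\ref{thm:mixed}, and divide by $\binom{n}{k}$.\qed

\end{document}
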